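\documentclass[twocolumn,amsmath,amssymb,10pt]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Networks with Any Degree Sequence and Any Attainable Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a polynomial-time algorithm that builds a simple network with exactly prescribed degrees and with local clustering prescribed node by node. For every graphical sequence and every choice of targets, its degree-weighted error is within $\eps$ of the least error of any network with those degrees. In particular, the global clustering coefficient can be tuned to within $\eps$ over its whole attainable range. We also approximate the largest attainable clustering within a factor $1-\eps$ for every degree sequence, and find its order of magnitude. Finally, under a moment condition, the algorithm can be required to produce a giant component of given size, and so finds the largest clustering compatible with one.
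\end{abstract}

\maketitle

\section{Introduction}

Degrees and clustering are two of the features most often imposed on a model network. Volz~\cite{volz} asked whether a single model can cover all their combinations, and proposed a growth algorithm which he tested by simulation. Later generators accept a clustering value for each degree~\cite{serrano,pusch,gjoka,bter} or for each node~\cite{darwini}.

The rigorous results are more special. Solvable models assembled from triangles or cliques cover particular families~\cite{newman,miller,gleeson,lelarge}. Typical regular graphs with many triangles have been described~\cite{hlm}, and the largest clustering of a connected regular graph is known~\cite{gentner}. For power laws of infinite variance, Ostroumova Prokhorenkova~\cite{op1,op2} showed that the largest possible clustering tends to zero, and found it up to a factor $n^{\eps}$. Integer programming treats arbitrary degrees~\cite{gounaris}, but without a polynomial time bound.

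Thus not every combination exists, and the most one can ask of a generator is that it reach whatever can be reached. To our knowledge no earlier polynomial-time method has such a guarantee, even for the global coefficient. We give one that holds for all degree sequences and for node-by-node targets. Section~\ref{sec:model} describes the algorithm and section~\ref{sec:results} proves the guarantees. Section~\ref{sec:pt} treats the giant component, and section~\ref{sec:finite} shows why no degree ever has to be altered.

We use the following definitions. A \emph{realization} of a sequence $d=(d_v)$ is a simple graph on $n$ nodes with these degrees. The set of realizations is $\R$, and we assume that it is not empty, that is, $d$ is \emph{graphical}. A \emph{leaf} is a node with $d_v=1$. We assume that some $d_v\ge2$.

Let $T(G)$ be the number of triangles in $G$, and $t_v(G)$ the number at $v$. The \emph{clustering coefficient} and the \emph{local clustering} are
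\[
C(G)=\frac{6T(G)}{\sum_v d_v(d_v-1)},\qquad c_v(G)=\frac{t_v(G)}{\binom{d_v}{2}},
\]
with $c_v=0$ if $d_v\le1$. For a graph that is not a realization, $c_v$ is still defined with the prescribed $d_v$.

Fix a rational $a>1$, and put $w_v=d_v^{a-1}(d_v-1)$ and $W=\sum_v w_v$. Given targets $c_v^*\in[0,1]$, the \emph{error} of $G$ is
\[
E(G)=\frac1W\sum_v w_v\,|c_v(G)-c_v^*| .
\]
For $a=2$ these are the weights with which $C$ averages the $c_v$. Values of $a$ near $1$ give more weight to nodes of small degree.

\section{Network Model}
\label{sec:model}

Rewiring methods~\cite{bansal,alstott} preserve the degrees, but they show hysteresis~\cite{foster}, and when they stall one cannot tell whether the target was out of reach. Block methods~\cite{bter,darwini} put nodes of similar degree into dense groups. They match degrees only approximately, and they need many nodes of each degree.

We first build a bounded list of \emph{templates}. One of them has nearly the right triangles, though not the right degrees. We then replace each template by the realization nearest to it.

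We identify a graph with its edge set, and write $G[U]$ for the subgraph induced on $U$. Nearness is measured by $\mu(G\triangle H)$, where for a set $I$ of pairs
\[
\mu(I)=\sum_{uv\in I}\min(d_u,d_v)^{a-1}.
\]
Let $g$ be a large integer, depending on $a$ and the accuracy $\eps$. Put $\delta=1/g$, and let $\rho\ge2$ be an integer with $\rho^{a-1}\ge g$. Constants in $O(\cdot)$ depend only on $a$. Irrational powers need only be computed approximately, and we ignore this rounding.

\begin{enumerate}
\item \emph{Leaves.} Set isolated nodes aside. While the leaves outnumber the stubs of all other nodes, join two leaves and set them aside. Nothing is lost, since every realization contains such an edge and leaves are interchangeable. Now $Z=\sum_v d_v^a$ satisfies $W\le Z\le4W$. Put $L=Z^{1/(a+1)}$. If $Z$ is below a constant depending on $a$ and $\eps$, examine all realizations. From now on $Z$ is large.

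\item \emph{Cuts.} Choose $D$ among the numbers $g^2\rho^i$, and $x$ among the numbers $\delta^2\rho^{-i}L$, where $1\le i\le g$, so that
\begin{equation}\label{eq:cut}
u^{a-1}\sum_{d_v>u}d_v\le2\delta Z\qquad(u=D,\,x).
\end{equation}
This is possible because one of $g$ disjoint intervals $(u,\rho u]$ contributes at most $\delta Z$ to $Z$, and degrees above $\rho u$ contribute at most $\rho^{1-a}Z$ to the left side. With $Y=\rho L$, split the nodes into
\begin{align*}
S&=\{d_v\le D\}, & M&=\{D<d_v\le x\},\\
Q&=\{x<d_v\le Y\}, & P&=\{d_v>Y\}.
\end{align*}

\item \emph{Small nodes.} Give $v\in S$ the label $(d_v,\lfloor gc_v^*\rfloor)$. A \emph{pattern} is a finite graph with node labels $(k,j)$, where $k\le D$ and $0\le j\le g$, in which each node has degree at most its $k$. The \emph{type} of a node consists of its label, degree and triangle count. There are finitely many types. By compactness there is a finite \emph{catalogue} of patterns such that the type distribution of any pattern is within $\xi=\delta D^{-a-1}$, in $\ell_1$, of that of a catalogued one.

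For each catalogued $F$, take $\lfloor|S|/|F|\rfloor$ disjoint copies, where $|F|$ counts nodes. Identify as many of their nodes as possible with equally labeled nodes of $S$, and delete the others. This gives a graph $H_S$ on $S$.

\item \emph{Middle nodes.} Put $k_i=D(1+\delta)^i$. Sort $M$ into cells according to the $i$ with $k_i<d_v\le k_{i+1}$ and the value $p=\min(g-1,\lfloor g\sqrt{c_v^*}\rfloor)$. The block of a cell is the Cartesian product $K_{p+1}\square K_{g-p,g-p}$, with each node replaced by $b=\lfloor k_i/g\rfloor$ nonadjacent twins. Fill each cell with as many disjoint blocks as fit. This gives $H_M$.

\item \emph{Core.} Let $\zeta$ be a small constant and $s$ a large one, fixed in section~\ref{sec:results}. Sort $Q$ into cells according to $\lfloor d_v/(\zeta L)\rfloor$ and $\lfloor c_v^*/\zeta\rfloor$, and list it cell by cell. Cut the list into $s$ consecutive groups of $\lfloor|Q|/s\rfloor$ nodes, leaving fewer than $s$ over. An \emph{$s$-blow-up} is a graph obtained by joining some pairs of distinct groups completely. If $|Q|<s^2$, every graph on $Q$ counts as one. Let $H_Q$ range over the $s$-blow-ups.

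\item \emph{Repair.} For each template $H=H_S\cup H_M\cup H_Q$, find $G\in\R$ minimizing $\mu(G\triangle H)$. Return the one of least error.
\end{enumerate}

The number of templates is bounded in terms of $a$ and $\eps$. Step 6 asks for a minimum-weight subgraph of $K_n$ with given degrees, where a pair $e$ costs $-\mu(e)$ if $e\in H$ and $\mu(e)$ otherwise. This is solvable in polynomial time by weighted matching~\cite{schrijver}. Placements within cells are arbitrary and may be made at random.

Several ingredients are borrowed. The catalogue is Alon's compactness argument for bounded-degree graphs~\cite{lovasz}. Cartesian products were used to prescribe triangle counts in~\cite{caro}. Step 5 follows the sampling approach to dense problems~\cite{ggr,fk}. What we add is a way of combining these across unboundedly many scales of degree while keeping the degrees exact.

We now establish the properties of the construction. Write
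\[
\ell_U(H)=\sum_{v\in U}w_v|c_v(H)-c_v^*|,
\]
and $\ell$ for the sum over all nodes. Put $\kappa=\min(1,a-1)/(2a)$.

\begin{lemma}\label{lem:cont}
If $G$ and $H$ have degrees at most $d$ and $\mu(G\triangle H)\le\theta Z$, then $\sum_v w_v|c_v(G)-c_v(H)|=O(\theta^\kappa Z)$.
\end{lemma}

\begin{proof}
We may assume $0<\theta\le1$. Since $w_vc_v=2d_v^{a-2}t_v$, give weight $d_v^{a-2}$ to each pair consisting of a node $v$ and a triangle at $v$. Call the pair balanced if the other two nodes have prescribed degrees in $[d_v/R,Rd_v]$, where $R=\theta^{-1/(2a)}$.

In either graph, at most $d_v^2/R$ triangles at $v$ contain a node of degree below $d_v/R$. These pairs weigh at most $Z/R$ in total. An edge $vu$ with $d_u>Rd_v$ lies in at most $d_v$ triangles, whose pairs at $v$ weigh at most $(d_u/R)^{a-1}$. Summing over $u$ and its edges gives at most $R^{1-a}Z$.

A balanced pair present in only one graph uses an edge $e\in G\triangle H$. If $m$ is the smaller prescribed degree on $e$, then $e$ belongs to at most $3m$ pairs, and each balanced one weighs at most $R^{|a-2|}m^{a-2}$. These pairs therefore weigh at most $3R^a\theta Z=3\theta^{1/2}Z$.
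\end{proof}

Let $G^\circ=G[S]\cup G[M]\cup G[Q]$.

\begin{lemma}\label{lem:gap}
Every $G\in\R$ has $\mu(G\setminus G^\circ)\le6\delta Z$.
\end{lemma}

\begin{proof}
By (\ref{eq:cut}), the edges crossing the cut at $D$, or at $x$, contribute at most $2\delta Z$ for each cut. All other edges of $G\setminus G^\circ$ meet $P$. Those with an end of degree at most $L$ contribute at most $L^{a-1}ZY^{1-a}\le\delta Z$. The rest contribute at most
\[
|P|\sum_{d_v>L}d_v^{a-1}\le \frac{Z}{Y^a}\,\frac ZL\le\delta Z.\qedhere
\]
\end{proof}

Put $U=S\cup M$, $H_U=H_S\cup H_M$ and $\hat w_v=\max(d_v,D)^{a-1}$. The degrees of $H_U$ are at most $d$, and $\hat w$ changes by a factor of at most $2^{a-1}$ along each of its edges.

\begin{lemma}\label{lem:low}
For every $G_0\in\R$, some catalogued pattern gives
\begin{gather}
\ell_U(H_U)\le\ell_S(G_0[S])+O(\delta Z),\label{eq:lowerr}\\
\sum_{v\in U}\hat w_v\,(d_v-\deg_{H_U}v)=O(\delta Z).\label{eq:lowdef}
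\end{gather}
If all targets equal $1$, or all equal $0$, an explicit $H_S$ gives (\ref{eq:lowdef}) and $\ell_U(H_U)=O(\delta Z)$.
\end{lemma}

\begin{proof}
Consider $M$ first. A block has at most $2gk_i$ nodes. Each has degree $gb=(1-O(\delta))d_v$, because $k_i\ge g^2$, and lies in $\binom p2b^2$ triangles. So $c_v=p^2/g^2+O(\delta)=c_v^*+O(\delta)$. The nodes left outside the blocks have
\[
\sum d_v^a\le g\sum_{k_i\le x}2gk_i(2k_i)^a=O(g^3x^{a+1})=O(\delta Z).
\]
Hence $M$ contributes $O(\delta Z)$ to both left sides.

For $S$, choose $F$ within $\xi$ of the pattern $G_0[S]$, and let $F'$ be the union of its copies. The type counts of $F'$ and $G_0[S]$ differ in total by at most $\xi|S|+|F|\le2\xi Z$. So at most $2\xi Z$ nodes are deleted from $F'$ or left unmatched in $S$. A deletion changes the types of at most $D$ other nodes. The type counts of $H_S$ and $G_0[S]$ thus differ by $O(D\xi Z)$.

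Rounding the targets down to multiples of $\delta$ changes $\ell_S$ by at most $\delta Z$. After this, both left sides, restricted to $S$, are sums of functions of the type bounded by $D^a$. Their values for $H_S$ and $G_0[S]$ differ by $O(D^{a+1}\xi Z)=O(\delta Z)$. For $G_0[S]$, the sum in (\ref{eq:lowdef}) is at most $2\delta Z$ by (\ref{eq:cut}).

For targets $1$, fill the nodes of each degree $k\le D$ with copies of $K_{k+1}$. For targets $0$, use $K_{k,k}$. At most $2D^2$ nodes are left over.
\end{proof}

\begin{lemma}\label{lem:sample}
Given $\zeta>0$ and $q$, one can compute $s$ with the following property. Let $J$ be a graph on a list of $N$ nodes, divided into at most $q$ consecutive cells. Then there are an $s$-blow-up $H$ and a permutation $\pi$ preserving the cells such that
\begin{align*}
\textstyle\sum_v|\deg_Hv-\deg_J\pi v|&\le\zeta N^2,\\
\textstyle\sum_v|t_v(H)-t_{\pi v}(J)|&\le\zeta N^3.
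\end{align*}
\end{lemma}

\begin{proof}
We may assume $N\ge s^2$. Choose $\pi$ so that, inside each cell, the nodes $v$ with equal values of $\lfloor3\deg_J\pi v/(\zeta N)\rfloor$ and $\lfloor3t_{\pi v}(J)/(\zeta N^2)\rfloor$ form a consecutive run. There are at most $q'=q(3/\zeta+1)^2$ runs. So all but $(q'+1)N/s$ nodes belong to a group that lies within one run.

Pick independent uniform representatives $u_i$ from the images of the groups under $\pi$. Join groups $i$ and $j$ in $H$ when $u_iu_j\in J$. Condition on $u_i$, and take $v$ in group $i$. The mean of $\deg_Hv$ is the number of neighbors of $u_i$ in the images of the other groups. The mean of $t_v(H)$ is the number of triangles at $u_i$ whose other nodes lie in two different such images. These means are within $O(N/s)$ of $\deg_Ju_i$ and within $O(N^2/s)$ of $t_{u_i}(J)$.

Changing another representative changes the two variables by at most $N/s$ and $N^2/s$. By the Efron--Stein inequality, their standard deviations are $O(N/\sqrt s)$ and $O(N^2/\sqrt s)$. The two sums in the lemma, divided by $N^2$ and $N^3$, therefore have total expectation at most $2\zeta/3+O(s^{-1/2}+q'/s)$. This is below $\zeta$ for large $s$.
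\end{proof}

The last two lemmas restore exact degrees. They are proved in section~\ref{sec:finite}.

\begin{lemma}\label{lem:dense}
Let $J$ be any graph on the nodes, and $\phi=\sum_v|\deg_Jv-d_v|$. For any set of $N$ nodes, some $G\in\R$ differs from $J$ in at most $3N\sqrt\phi$ pairs inside that set.
\end{lemma}

\begin{lemma}\label{lem:sparse}
Let $d'$ be a graphical sequence with entries at most $x$, and let $H$ have degrees at most $d'$. Some realization of $d'$ contains all but at most $4x(x+1)$ edges of $H$.
\end{lemma}

\section{Results}
\label{sec:results}

\subsection{Local clustering}

\begin{theorem}\label{thm:local}
For every rational $a>1$ and every $\eps>0$ there is an algorithm, running in time $f(a,\eps)\,n^{O(1)}$, that takes any graphical sequence and any targets and returns $G\in\R$ with
\[
E(G)\le\min_{G_0\in\R}E(G_0)+\eps .
\]
\end{theorem}

\begin{proof}
Fix $G_0\in\R$. We exhibit a template that has a realization close to it, and then bound the error.

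\emph{The core.} With $B=(g^2\rho^g)^a$, the degrees in $Q$ lie in $[L/B,BL]$, and $N=|Q|\le Z/x^a\le BL$. The number of cells in step 5 is bounded in terms of $\rho$ and $\zeta$. Let $s$, $H_Q$ and $\pi$ be given by Lemma~\ref{lem:sample} for $G_0[Q]$.

Relabel $G_0$ so that $v$ takes the place of $\pi v$, and replace the edges inside $Q$ by $H_Q$. Since $|d_{\pi v}-d_v|\le\zeta L$, the resulting graph has $\phi\le\zeta LN+\zeta N^2\le2\zeta B^2L^2$. Lemma~\ref{lem:dense} gives $G_1\in\R$ with
\[
|G_1[Q]\triangle H_Q|\le5\sqrt\zeta\,B^2L^2 .
\]
One edge changes $\sum_{v\in Q}t_v$ by at most $3N$, so
\[
\sum_{v\in Q}|t_v(G_1[Q])-t_{\pi v}(G_0[Q])|=O(\sqrt\zeta\,B^3L^3).
\]
A node with degree $k$, triangle count $t$ and target $c^*$ contributes $|2k^{a-2}t-k^{a-1}(k-1)c^*|$ to $\ell$. On $Q$ this is $L^a$ times a Lipschitz function of $(k/L,t/L^2,c^*)$, with a constant depending only on $a$ and $B$. We can therefore fix $\zeta$, in terms of $a$ and $g$, so that
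\begin{gather}
\mu(G_1[Q]\triangle H_Q)\le\delta Z,\label{eq:core1}\\
\ell_Q(G_1[Q])\le\ell_Q(G_0[Q])+\delta Z.\label{eq:core2}
\end{gather}

\emph{The lower degrees.} Take $H_U$ from Lemma~\ref{lem:low}, and let $d'$ be the degree sequence of $G_1[U]$. As $\hat w_v\le x^{a-1}$ on $U$, inequality (\ref{eq:cut}) gives
\[
\sum_{v\in U}\hat w_v(d_v-d'_v)\le2\delta Z.
\]
Put $\nu(I)=\sum_{uv\in I}(\hat w_u+\hat w_v)\ge\mu(I)$. Delete at most $d_v-d'_v$ edges of $H_U$ at each $v$, so that the degrees are at most $d'$. The deleted edges have $\nu=O(\delta Z)$, since $\hat w$ is comparable at the two ends of an edge.

Lemma~\ref{lem:sparse} gives a realization $G'$ of $d'$ that misses only $O(x^2)$ further edges. These have $\nu=O(x^{a+1})=O(\delta Z)$. So $\nu(H_U\setminus G')=O(\delta Z)$. By (\ref{eq:lowdef}), $\nu(G')-\nu(H_U)\le O(\delta Z)$, and hence also $\nu(G'\setminus H_U)=O(\delta Z)$.

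\emph{Conclusion.} Replace $G_1[U]$ by $G'$ in $G_1$. By the last paragraph, (\ref{eq:core1}) and Lemma~\ref{lem:gap}, the result is a realization within $\mu$-distance $O(\delta Z)$ of the template $H=H_U\cup H_Q$. The graph $G$ computed from $H$ in step 6 is at least as close.

By (\ref{eq:core1}), $G$ is also within $O(\delta Z)$ of $H^*=H_U\cup G_1[Q]$, whose degrees are at most $d$. The nodes of $P$ are isolated in both $H^*$ and $G_0^\circ$. So (\ref{eq:lowerr}) and (\ref{eq:core2}) give $\ell(H^*)\le\ell(G_0^\circ)+O(\delta Z)$. Apply Lemma~\ref{lem:cont} to the pair $G,H^*$ and, using Lemma~\ref{lem:gap}, to the pair $G_0,G_0^\circ$. This gives
\[
\ell(G)\le\ell(G_0)+O(\delta^\kappa Z).
\]
Since $Z\le4W$, it suffices to take $g$ large.
\end{proof}

Suppose the targets are read off an actual network, and $\sum_v d_v^a\le An$. The unweighted mean of $|c_v(G)-c_v^*|$ is then at most $A\eps$. With $a$ close to $1$, this covers power laws of every exponent above $2$.

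The catalogue is a finite table built into the algorithm, and we know no computable bound on its size. When the targets are known to be attainable, the table need not be supplied. For $r=1,2,\dots$ one tries all patterns with at most $r$ nodes, searches exhaustively if $Z\le r$, and stops once $E\le\eps$. This ends at a value of $r$ bounded in terms of $a$ and $\eps$.

\subsection{Global clustering}

For the global coefficient no table is needed. Let $C_{\min}$ and $C_{\max}$ be the extreme values of $C$ on $\R$, and take $a=2$.

\begin{theorem}\label{thm:global}
Given any graphical sequence, a target $C_0$ and $\eps>0$, one can find $G\in\R$ with
\[
|C(G)-C_0|\le\min_{G_0\in\R}|C(G_0)-C_0|+\eps
\]
in time $f(\eps)\,n^{O(1)}$, where $f$ is computable.
\end{theorem}

\begin{proof}
With all targets $1$ we have $E=1-C$, and with all targets $0$ we have $E=C$. Using the explicit $H_S$ of Lemma~\ref{lem:low}, the algorithm finds $G_+$ and $G_-$ with clustering within $\eps$ of $C_{\max}$ and $C_{\min}$.

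The Havel--Hakimi argument~\cite{hakimi} connects $G_-$ to $G_+$, in polynomial time, by switches of two edges that preserve degrees. If $\Delta$ is the largest degree, a switch changes $T$ by at most $2(\Delta-1)\le2\sqrt W$, and so changes $C$ by at most $12/\sqrt W$. This is at most $\eps$ unless $W$ is bounded, in which case step 1 applies. Return the graph on the path whose clustering is closest to $C_0$.
\end{proof}

When the core carries little weight, the attainable range has a closed form. Let $\Phi(u)=W^{-1}\sum_{d_v\le u}d_v(d_v-1)$.

\begin{corollary}
Consider degree sequences with $W\to\infty$ and $\Phi(BW^{1/3})-\Phi(W^{1/3}/B)\to0$ for every fixed $B$. Then $C_{\min}\to0$ and $C_{\max}-\Phi(W^{1/3})\to0$.
\end{corollary}

\begin{proof}
The nodes of $P$ lie in no triangle of $G^\circ$, so Lemmas~\ref{lem:cont} and~\ref{lem:gap} give $C_{\max}\le\Phi(Y)+O(\delta^\kappa)$. For targets $1$ or $0$, the graph $H^*$ above has $\ell_U=O(\delta Z)$. Hence $C_{\max}\ge\Phi(x)-O(\delta^\kappa)$ and $C_{\min}\le\Phi(Y)-\Phi(x)+O(\delta^\kappa)$. For fixed $\delta$, both $x$ and $Y$ are of order $W^{1/3}$. Let $W\to\infty$ and then $\delta\to0$.
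\end{proof}

For example, take the power law of exponent $3$ given by $d_i=\lceil\sqrt{n/i}\,\rceil$, adjusting one entry for parity. Then $W\sim n\log n$ and $\Phi(n^\beta)\to2\beta$ for $0<\beta\le1/2$. The attainable range tends to exactly $[0,2/3]$.

\subsection{Heavy tails}

For heavier tails $C_{\max}$ tends to zero, and an additive error says little. We therefore prove a relative bound. Let $T_{\max}$ be the largest value of $T$ on $\R$. Define $\Lambda$ as the unique positive solution of
\[
\sum_{d_v\ge2}\min(d_v,\Lambda)^2=\Lambda^3 .
\]

\begin{theorem}\label{thm:max}
For every graphical sequence one can find $G\in\R$ with $T(G)\ge(1-\eps)T_{\max}$ in time $f(\eps)\,n^{O(1)}$, where $f$ is computable. Moreover, there are absolute constants $c,\Lambda_0>0$ such that $c\Lambda^3\le T_{\max}\le\Lambda^3$ whenever $\Lambda\ge\Lambda_0$.
\end{theorem}

\begin{proof}
For $1\le u\le\Lambda$, at most $\Lambda^3/u^2$ nodes have degree above $u$. If $\Lambda$ is bounded, we can list all graphs on the nodes of degree at least $2$ and test which ones the leaves can complete. So let $\Lambda$ be large. Counting separately the triangles that contain a node of degree at most $\Lambda$, as in~\cite{op2}, gives $T_{\max}\le\Lambda^3/2+\Lambda^3/6$.

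We choose new cuts. Put $Y=g^2\Lambda$. For some $x=\delta^{3+i}\Lambda$ with $1\le i\le g$, the degrees in $(x,gx]$ have $\sum d_v^2\le\delta\Lambda^3$. Let
\[
U=\{d_v\le x\},\quad X=\{d_v>x\},\quad P=\{d_v>Y\},
\]
and call the nodes of $P$ hubs. Then $|P|\le\Lambda$, and $N=|X|$ is at most a constant, depending on $g$, times $\Lambda$. Put $m=\Lambda^2+\sum_{v\in X\setminus P}d_v$. Splitting this sum at degrees $gx$ and $\Lambda$ gives
\begin{equation}\label{eq:m}
xm\le x\Lambda^2+2\delta\Lambda^3+x\Lambda Y\le4\delta\Lambda^3 .
\end{equation}

\emph{An upper bound.} Let $G_0\in\R$, and let $j_v^0$ be the number of hubs adjacent to $v\in U$. At most $xm$ triangles meet both $U$ and $X\setminus P$. Share every other triangle that meets $U$ equally among its nodes in $U$. Node $v$ receives at most $h(d_v,j_v^0)$, where
\begin{align*}
h(k,j)&=\tbinom j2+\tfrac12j(k-j)+\tfrac13\tbinom{k-j}2\\
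&=\tfrac16(k^2+kj+j^2-k-2j).
\end{align*}
With $T_X=\max_{G\in\R}T(G[X])$, we obtain
\begin{equation}\label{eq:ub}
T(G_0)\le T_X+\sum_{v\in U}h(d_v,j_v^0)+4\delta\Lambda^3 .
\end{equation}

\emph{Stage 1: triangles inside $X$.} List $X$ by nonincreasing $d_v$. Take a realization attaining $T_X$, and let $J$ be its subgraph on $X$.

We may assume that $\deg_J$ is nonincreasing along the list. Indeed, suppose $u$ precedes $v$ and $\deg_Jv-\deg_Ju=e>0$. Then $u$ has at least $e$ more neighbors in $U$ than $v$ does. Exchange $u$ and $v$ in $J$, and transfer to $v$ exactly $e$ neighbors of $u$ in $U$ that are not adjacent to $v$. All degrees are restored.

Apply Lemma~\ref{lem:sample}, taking as cells the intervals on which $\lfloor\deg_Jv/(\zeta N)\rfloor$ is constant. Some $s$-blow-up $H$ has $\sum_v|\deg_Hv-\deg_Jv|\le2\zeta N^2$ and $T(H)\ge T_X-\zeta N^3$. Substitute $H$ for $J$ and apply Lemma~\ref{lem:dense}. Some realization then differs from $H$ in at most $5\sqrt\zeta N^2$ pairs inside $X$.

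The blow-ups depend only on the list, not on the cells. For each one, compute by weighted matching a realization with fewest disagreements inside $X$, and keep the one with most triangles inside $X$. For small $\zeta$ it has at least $T_X-\delta\Lambda^3$ of them.

\emph{Stage 2: joining the hubs.} At most $Y/4$ nodes have degree above $2\delta\Lambda$, so each hub has at least $3Y/4$ neighbors of degree at most $2\delta\Lambda$. If hubs $u,v$ are not adjacent, choose such a neighbor $u'$ of $u$. Then choose such a neighbor $v'\ne u'$ of $v$ that is not adjacent to $u'$. Replace $uu',vv'$ by $uv,u'v'$. This destroys at most $4\delta\Lambda$ triangles. After at most $\Lambda^2$ steps we have $G_2\in\R$ in which $P$ is a clique and $T(G_2[X])\ge T_X-5\delta\Lambda^3$.

\emph{Stage 3: attaching $U$ to the hubs.} We rewire only the edges inside $U$ and those between $U$ and $P$. In $G_2$ these edges give degrees $k_v$ on $U$ and $b_u$ on $P$, with
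\[
\sum_{v\in U}(d_v-k_v)\le m,\qquad\sum_{u\in P}(d_u-b_u)\le m.
\]
Ignore nodes with $k_v=0$, and list $U$ by nonincreasing $k_v$.

Call $(j_v)$ admissible if it is the degree vector on $U$ of a bipartite graph between $U$ and $P$ with degrees at most $k_v$ and $b_u$. Deleting at most $2m$ edges makes $j^0$ admissible. The gradient of $h$ is $O(x)$ on $[0,x]^2$. So by (\ref{eq:m}) some admissible $j$ has
\begin{equation}\label{eq:adm}
\sum_v h(k_v,j_v)\ge\sum_v h(d_v,j_v^0)-O(\delta\Lambda^3).
\end{equation}
We may assume $j$ is nonincreasing. Exchanging the neighborhoods of an inverted pair preserves admissibility and does not decrease $\sum k_vj_v$.

Now add the nodes of $U$ to a flow network one at a time, in order, and maximize the number of bipartite edges by augmenting paths after each addition. Augmentation never lowers a degree. We thus obtain an admissible $j^*$ that maximizes every prefix sum. The numbers $\sigma_v=(k_v+2j_v-1)/6$ are nonnegative and nonincreasing. The formula for $h$ and summation by parts give
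\begin{equation}\label{eq:greedy}
\sum_v\bigl[h(k_v,j_v^*)-h(k_v,j_v)\bigr]\ge\sum_v\sigma_v(j_v^*-j_v)\ge0 .
\end{equation}
Every hub receives exactly $b_u$ edges, because $G_2$ shows that this is possible. Put $r_v=k_v-j_v^*$. If $r_v>0$, then $v$ is adjacent to every hub adjacent to a later node, since otherwise moving an edge would raise a prefix sum. So the nodes with $r_v>0$ have nested sets of hub neighbors.

\emph{Stage 4: edges inside $U$.} We construct $G\in\R$ with
\begin{equation}\label{eq:lb}
T(G)\ge T_X+\sum_v h(k_v,j_v^*)-O(\delta\Lambda^3).
\end{equation}
Note that $\sum r_v$ is twice the number of edges of $G_2[U]$. If it is less than $x(x+1)$, take $G=G_2$. This graph has $\sum\binom{k_v}2-O(x^3)$ triangles with two hubs and one node of $U$, and $h(k,j)\le\binom k2$.

Otherwise $r$ is graphical by the Erd\H{o}s--Gallai criterion~\cite{eg}. To see this, sort $r$ decreasingly and let $\Delta\le x$ be its largest entry. The $i$th inequality is immediate for $i>\Delta$. For $i\le\Delta$ it follows from
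\[
\sum_{l>i}\min(r_l,i)\ge\frac i\Delta\bigl(\Delta(\Delta+1)-i\Delta\bigr)=i(\Delta+1-i).
\]

For nodes with $r_v>0$ and $2^i\le k_v<2^{i+1}$, round $r_v$ and $j_v^*$ down to multiples $\bar r,\bar\jmath$ of $\max(1,\lfloor\delta2^i\rfloor)$. Each $i$ gives $O(g^2)$ classes. Fill each class with cliques on $\bar r+1$ nodes. The nodes left over have $\sum k_v^2=O(g^2x^3)$.

By nestedness, two nodes in a clique share at least $\bar\jmath$ hubs. Since the hubs are mutually adjacent, a covered node has a share of at least
\[
\tbinom{j_v^*}2+\tfrac12\bar\jmath\,\bar r+\tfrac13\tbinom{\bar r}2\ge h(k_v,j_v^*)-O(\delta k_v^2)
\]
triangles. There is no loss when $r_v=0$ or $k_v=1$, and $\sum_{k_v\ge2}k_v^2\le\Lambda^3$. By Lemma~\ref{lem:sparse}, some realization of $r$ contains all but $O(x^2)$ clique edges, and weighted matching finds one. Each missing edge costs at most $x$ triangles. This proves (\ref{eq:lb}).

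Together, (\ref{eq:ub})--(\ref{eq:lb}) give $T(G)\ge T_{\max}-O(\delta\Lambda^3)$, with an absolute constant.

\emph{The lower bound.} Fix $\delta$ to be a small absolute constant. Suppose the nodes of $U$ contribute at least half of the sum defining $\Lambda$. As $h(k,j)\ge\frac13\binom k2$, inequality (\ref{eq:lb}) gives $T_{\max}\ge\Lambda^3/24-O(\delta\Lambda^3)$.

Otherwise $|X|\ge\Lambda/2\ge2x$. By a theorem of Yin and Li~\cite{yinli}, a graphical sequence with at least $2r$ entries of size at least $r$ has a realization containing $K_r$. Take $r=\lfloor x\rfloor$, which is at least a constant times $\Lambda$.

In both cases $T_{\max}\ge c\Lambda^3$. The additive bound above now gives the relative one on choosing $\delta$ small in terms of $\eps$.
\end{proof}

For a power law $d_i\approx(n/i)^{1/(\gamma-1)}$ with $2<\gamma<3$, we have $\Lambda\asymp n^{1/\gamma}$. So $T_{\max}\asymp n^{3/\gamma}$, in agreement with the exponent found in~\cite{op2}, and the algorithm comes within a factor $1-\eps$ of the exact value.

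\section{Phase transitions}
\label{sec:pt}

Volz's approximate calculation for his model predicts that a Poisson network loses its giant component at $C\approx0.618$, whatever the mean degree $z$. This limit is not imposed by the degrees, as the following ring shows. It is the extremal construction for regular graphs in~\cite{gentner}.

Fill each degree class $2\le k\le k_0$ with copies of $K_{k+1}$. Delete one edge from each copy, join the freed stubs in a ring, and realize the remaining degrees arbitrarily. Each copy loses $k-1$ triangles. As $n\to\infty$ and then $k_0\to\infty$,
\[
C\to1-\frac6{z^2}\sum_{k\ge2}p_k\frac{k-1}{k+1}\ge1-\frac6{z^2},
\]
where $p_k$ is the Poisson distribution. At $z=3$ this gives $C\approx0.72$, with $80\%$ of the nodes in one component.

Our algorithm finds the best trade-off of this kind. Let $\R_\sigma$ be the set of realizations having a component with at least $\sigma n$ nodes.

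\begin{theorem}\label{thm:giant}
Fix $a'>a>1$, $A$ and $\eps>0$. Consider sequences with $W\ge n/A$ and $\sum_v d_v^{a'}\le An$. There is a polynomial-time algorithm that, given targets and $\sigma$ with $\R_\sigma\ne\emptyset$, returns $G\in\R_{\sigma-\eps}$ with
\[
E(G)\le\min_{G_0\in\R_\sigma}E(G_0)+\eps .
\]
\end{theorem}

\begin{proof}
We may assume that $\sigma>\eps$ and that $n$ is large. Note that $n/A\le Z\le An$. Put $R=\lceil\delta^{-1/2}\rceil$, and call a node \emph{attached} if its component has at least $R$ nodes. Deleting one edge detaches fewer than $2R$ nodes. Choose the catalogue so that it also approximates the fraction of attached nodes within $\xi$. The earlier proofs are unaffected.

Take $G_0\in\R_\sigma$, and follow the proof of Theorem~\ref{thm:local}. Passing from $G_0$ to $G_0[S]$ deletes at most $2\delta Z$ edges, by (\ref{eq:cut}). Passing to the tiling $F'$ of Lemma~\ref{lem:low} lowers the number of attached nodes by at most $2\xi Z$. Passing to $H_S$ deletes at most $2D\xi Z$ edges. Passing to $G$ deletes at most $\mu(G\triangle H)=O(\delta Z)$ more. So $G$ has at least $\sigma n-O(\sqrt\delta\,Z)$ attached nodes, in at most $n/R$ components.

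Merge these components two at a time. Choose edges $uv$ and $u'v'$, one in each, and replace them by $uu'$ and $vv'$. If one component has a cycle, choose its edge on a cycle, so that the result is connected. If both are trees, choose $v$ and $v'$ to be leaves, so that only the edge $vv'$ splits off. In all, at most $2n/R$ nodes are lost and at most $4n/R$ pairs change.

For any threshold $\lambda$, the changed pairs have
\[
\mu\le\frac{4n}R\lambda^{a-1}+2\sum_{d_v>\lambda}d_v^a\le\frac{4n}R\lambda^{a-1}+2An\lambda^{a-a'} .
\]
With $\lambda^{a-1}=\sqrt R$, this is a fraction of $Z$ that tends to zero with $\delta$. By Lemma~\ref{lem:cont}, so does the change in $E$.

The algorithm merges in this way for every template, and returns the graph of least error among those in $\R_{\sigma-\eps}$.
\end{proof}

The hypotheses hold with high probability for Poisson and exponential degrees, and for power laws with a fixed cutoff. With $a=2$ and all targets $1$, the theorem attains the largest clustering compatible with a giant component of relative size $\sigma$, up to $\eps$ in each of the two quantities.

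\section{Finite size effects}
\label{sec:finite}

In a finite network a construction runs out of suitable partners. The growth algorithm of~\cite{volz} then lowers a degree. Our templates have similar defects, from rounding and from incomplete blocks. Lemmas~\ref{lem:dense} and~\ref{lem:sparse} absorb them by moving edges instead.

The first proof counts short and long arcs in an acyclic digraph, as in~\cite{huang}. Its square-root bound parallels that of Even and Tarjan for unit-capacity flows~\cite{eventarjan}.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
We may assume $\phi>0$. Choose $G\in\R$ minimizing $|G\triangle J|$. Color $G\setminus J$ blue and $J\setminus G$ red. There is no closed trail with alternating colors, since flipping it in $G$ would give a closer realization.

At each node, pair as many blue edge ends with red ones as possible. Exactly $\phi$ ends stay unpaired, so $G\triangle J$ splits into $\phi/2$ alternating trails. Orient each trail.

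Form a digraph with two vertices $(v,0)$ and $(v,1)$ for every node $v$. A blue edge traversed from $u$ to $v$ gives the arc $(u,0)\to(v,1)$, and a red one gives $(u,1)\to(v,0)$. Each edge gives one arc, so a directed cycle would be a closed alternating trail. The digraph is therefore acyclic, and the trails are directed paths in it.

Number the $2N$ vertices belonging to the given set $1,\dots,2N$ in a topological order. The span of an arc between two of them is the difference of their numbers. At most $2Np$ such arcs have span at most $p$. The spans along one trail sum to less than $2N$, so at most $\phi N/p$ arcs have larger span. Taking $p=\sqrt{\phi/2}$ gives at most $2\sqrt2\,N\sqrt\phi$ arcs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Choose a realization $G$ of $d'$ minimizing $|H\setminus G|$. Color $G\setminus H$ blue and $H\setminus G$ red. Every node has at least as many blue edges as red ones. At each node, assign distinct blue edges to its red edges.

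A red edge $uv$ now extends to a walk $p\,u\,v\,q$ with $pu$ and $vq$ blue. Call $p$ and $q$ its tips, which may coincide. Call the union of their closed neighborhoods in $G$ its zone. The zone contains the walk and has at most $2x+2$ nodes. Each node is a tip of at most $x$ red edges.

If there are more than $4x(x+1)$ red edges, we can thus choose three greedily so that the tips of each avoid the zones of the earlier ones. By symmetry of adjacency they then avoid the zones of both others. Write their walks as $p_iu_iv_iq_i$, with $i$ taken modulo $3$.

Remove the six edges $p_iu_i$ and $v_iq_i$, and add the six pairs $u_iv_i$ and $q_ip_{i+1}$. The condition on zones ensures that the removed edges are distinct, and that the added pairs are distinct non-edges of $G$. Degrees are preserved and $|H\setminus G|$ decreases, a contradiction.
\end{proof}

\section{Discussion}

Up to an arbitrarily small error, every combination of degrees and local clustering that some network realizes can be constructed in polynomial time. When a target is unattainable, the algorithm comes almost as close to it as any network does.

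This has two uses. A network can be replaced by a surrogate built from its degrees and local clustering alone. An observed clustering coefficient can also be compared with the range that its degrees allow, which matters most for heavy tails, where that range is narrow.

The results have limits. We do not claim that the output is a uniform sample of the networks meeting the targets, so it is not an unbiased null model. The dependence on $\eps$ is far too large for direct use, and in Theorems~\ref{thm:local} and~\ref{thm:giant} we have no computable bound on it. We leave open the case $a\le1$ without a moment condition, where the edges between hubs and small nodes can no longer be neglected.

\end{document}
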